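\documentclass[leqno]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tX}{\widetilde{X}}

\begin{document}

\title{\textbf{\Large Fractional Brownian limit in logarithmic time for a single file of continuous time random walks with infinite mean waiting times}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The long-time behavior is determined for a one-dimensional exclusion process in which every particle attempts jumps at the epochs of its own renewal process, where the waiting times have a regularly varying tail of index $-\alpha$ with $0<\alpha<1$. Sanders et al.\ (2014) predicted from a scaling argument and simulations that the mean squared displacement of a tagged particle is of order $\sqrt{\log t}$. We prove this prediction with exact asymptotics and show that, in logarithmic time, the tagged particle converges to a fractional Brownian motion with Hurst index $1/4$. Moreover, on the same time scale the particle density converges to the solution of a nonlinear diffusion equation without memory. The proof conditions on the renewal processes and couples the system with a heat-bath dynamics, which is then analyzed through a single random walk.
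\vspace{3mm}

\noindent\textit{Key words:} single-file diffusion, continuous time random walk, exclusion process, tagged particle, ultraslow diffusion, fractional Brownian motion, hydrodynamic limit.\vspace{3mm}

\noindent\textit{2020 Mathematics Subject Classification:} 60K35, 60K50, 60F17.
\end{abstract}

\section{Introduction}\label{sec_intro}

Let $\tau$ be a positive random variable with a continuous distribution whose tail $\bar F(t)=\P(\tau>t)$ is regularly varying at $\infty$ with index $-\alpha$, where $\alpha\in(0,1)$. A particle on $\Z$ whose symmetric nearest-neighbor jumps are separated by independent copies of $\tau$ is called a \textit{continuous time random walk}. This is a standard model of subdiffusion caused by trapping \cite{MK}. Its mean squared displacement grows like $t^\alpha$ up to a slowly varying factor, and its scaling limit is a Brownian motion time-changed by an inverse stable subordinator \cite{MS}. A second classical cause of subdiffusion is confinement to a channel in which particles cannot pass each other \cite{Harris}. In the symmetric simple exclusion process on $\Z$ with density $\rho$ and jump rate one, the variance of a tagged particle is asymptotic to
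\begin{align}\label{Arratia}
\sqrt{\frac2\pi}\,\frac{1-\rho}{\rho}\,\sqrt t
\end{align}
(see \cite{Arratia}), and its path converges to a fractional Brownian motion with Hurst index $1/4$ (see \cite{PS}).

In this paper, we study the system in which both causes are present. Particles occupy sites $\cdots<X_{-1}(t)<X_0(t)<X_1(t)<\cdots$ of $\Z$, and each carries an independent renewal clock with waiting time $\tau$, started at time $0$. When its clock rings, a particle tries to move one site to the left or right with equal probabilities. The move is cancelled if that site is occupied, and a new waiting time begins in either case. This model of sticky colloids in a narrow channel is due to Sanders, Lomholt, Lizana, Fogelmark, Metzler and Ambj\"ornsson \cite{Sanders}; see also \cite{Ageing}. They predicted that $\E[X_0(t)^2]$ is of order $\sqrt{\log t}$ for every $\alpha\in(0,1)$. To our knowledge the prediction has remained unproved. We show in Theorem \ref{Thm_tagged} that, at density $\rho$,
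\begin{align}\label{main}
\E[X_0(t)^2]\sim \sqrt{\frac2\pi}\,\frac{1-\rho}{\rho^2}\,\sigma_\alpha\sqrt{\log t}\qquad\text{as } t\to\infty,
\end{align}
where $\sigma_\alpha\in(0,\infty)$ depends only on $\alpha$, and that $n^{-1/4}X_0(e^{nu})$ converges as a process in $u$ to a fractional Brownian motion with Hurst index $1/4$. Theorem \ref{Thm_hydro} shows that a non-constant density profile evolves on this time scale according to
\begin{align}\label{PDE}
\partial_u\varrho=\frac{\sigma_\alpha^2}{2}\,\partial_x\bigl(\varrho^{-2}\partial_x\varrho\bigr).
\end{align}

The argument in \cite{Sanders} substitutes into \eqref{Arratia} an effective number of steps of order $\log t$. That order is taken from \cite{Lomholt}, where every step waits for a new independent clock. The answer is sensitive to the collision rule. If particles exchange their clocks when they collide, the system is a relabeling of independent walkers and the mean squared displacement is of order $t^{\alpha/2}$ \cite{BS}, while a $\log^2t$ law was reported for yet another version in \cite{Flomenbom}. The closest rigorous results concern Markovian systems in a static heavy-tailed environment. A fractional Brownian limit on a polynomial time scale is obtained in \cite{Jara} for particles with random jump rates, and a time-fractional hydrodynamic equation is obtained in \cite{CFS} for interacting trap models.

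The present model is harder because its clocks run out of step with each other and travel with the particles. The stirring representation behind \eqref{Arratia} is therefore lost. Once the clocks are frozen the system is Markovian, but its conditional means satisfy no closed equation. Furthermore, during $[t,et]$ a positive fraction of the clocks do not ring at all, while the others ring about $t^\alpha$ times, interlaced on all time scales.

We use the abundance of rings to restore linearity. Section \ref{sec_coupling} shows that, with overwhelming probability, nothing changes if every attempted jump is replaced by a uniform resampling of the particle between its neighbors. This coupling is the main new step. The resampling dynamics is the discrete redistribution model of \cite{KMP}, and it is described by one random walk on the set of labels. Section \ref{sec_walk} proves that this walk is diffusive in logarithmic time, and Section \ref{sec_main} derives the limit theorems. The representation of a linear interface by backward walks is familiar from the random average process \cite{FF,BRS}, and our walk is the analog for renewal clocks of the dual walk in \cite{Biskup}. We also use the comparison inequalities of \cite{FK}, which are a form of the censoring principle of \cite{PW}.

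\section{Approximation by a heat-bath dynamics with the same clocks}\label{sec_coupling}

For $i\in\Z$, let $R_i\subset(0,\infty)$ be the set of \textit{rings} of clock $i$. The sets $R_i$ are independent and, almost surely, locally finite and pairwise disjoint. We write $(\G_t)$ for their natural filtration, and $\P_\omega$, $\E_\omega$ for probability and expectation given $\omega=(R_i)_{i\in\Z}$. The \textit{age} of a clock is the time since its last ring, or since time $0$ if it has not rung. Clock $i$ is \textit{silent} on $J$ if $R_i\cap J=\emptyset$. On a bounded time interval the silent clocks cut $\Z$ into finite pieces, so all the processes below are well defined. Positive constants $c,C$ may change from line to line.

Along with the process $X$ of Section \ref{sec_intro}, we consider the \textit{heat-bath process} $\tX$. At a ring of clock $i$, it resamples $\tX_i$ uniformly among the integers strictly between $\tX_{i-1}$ and $\tX_{i+1}$. For either process, let $\eta_i$ be the number of empty sites between particles $i$ and $i+1$. For $\rho\in(0,1)$, let $\nu_\rho$ be the law under which these \textit{gaps} are i.i.d.\ with $\nu_\rho(\eta_i=j)=\rho(1-\rho)^j$ for $j\ge0$. Their mean and variance are
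\[
\mu=\frac{1-\rho}{\rho},\qquad \chi=\frac{1-\rho}{\rho^2}.
\]

Given $\omega$, both gap processes leave $\nu_\rho$ invariant. Indeed, an update of particle $i$ is a symmetric kernel that conserves $\zeta=\eta_{i-1}+\eta_i$, and $(\eta_{i-1},\eta_i)$ is uniform under $\nu_\rho$ given $\zeta$. Both gap processes are also monotone for the coordinatewise order. For $X$, use the same direction in two ordered copies. For $\tX$, write the new gaps as $\lfloor(\zeta+1)U\rfloor$ and $\zeta-\lfloor(\zeta+1)U\rfloor$ with $U$ uniform on $(0,1)$; both are nondecreasing in $\zeta$.

Fix $\rho_*\in(0,1)$. We call an initial configuration \textit{admissible} if it is independent of $\omega$, $X_0(0)=0$, and its gaps are stochastically dominated by $\nu_{\rho_*}$. This domination then holds under $\P_\omega$ at all times. Put $t_k=t_0e^k$ for $k\ge0$, where $t_0\in[1,e]$ will be chosen in Lemma \ref{Lem_clock}, and call $(t_k,t_{k+1}]$ \textit{step $k$}. The goal of this section is the following coupling.

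\begin{theorem}\label{Thm_coupling}
There are constants $D_0,c,C$, depending only on $\bar F$ and $\rho_*$, with the following property. Let $X$ start from an admissible configuration, and let $D\ge D_0$, $a\ge D^9$, $n\ge1$ and $N\ge0$ be integers. Then $X$ can be coupled with a heat-bath process $(\tX(t))_{t\ge t_a}$, having the same clocks and started from $X(t_a)$, so that
\[
\P\bigl(X_i(t_k)=\tX_i(t_k)\text{ for all }|i|\le N,\ a\le k\le a+n\bigr)\ge 1-Cn(N+n)e^{-cD}.
\]
\end{theorem}

We begin with estimates for a single clock. Put $\beta=\alpha/2$ and $\gamma=(1-\alpha)/2$.

\begin{lemma}\label{Lem_clock}
There exist $C$, $p>0$ and $t_0\in[1,e]$ such that the following hold.
\begin{enumerate}[(1)]
\item Let $S$ be a $(\G_t)$-stopping time, $h\ge1$ and $x>0$. If $S<\infty$ and a clock has age at most $h$ at $S$, then given $\G_S$ it is silent on $(S,S+xh]$ with probability at most $Cx^{-\beta}$. In particular, for $t\ge1$ and given $\G_t$, a clock is silent on $(t,xt]$ with probability at most $Cx^{-\beta}$.
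\item Given $\G_{t_k/e}$, a clock is silent in step $k$ with probability at least $p$.
\item A clock rings in $(t_{k+1}-e^{\gamma k},t_{k+1}]$ with probability at most $Ce^{-\gamma k/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the age is $y\le h$, the probability equals $\bar F(y+xh)/\bar F(y)\le\bar F(xh)/\bar F(h)$. Apply Potter's bound (Theorem 1.5.6 of \cite{BGT}).

(2) Put $s=t_k/e\ge1/e$. If the clock rings in $(s,2s]$, restart it at the first such ring. It is then silent on $(es,e^2s]$ with probability at least $\P(R_0\cap((e-2)s,e^2s]=\emptyset)$. Otherwise its age at time $2s$ lies in $[s,2s]$, and it stays silent until $e^2s$ with probability at least $\bar F(e^2s)/\bar F(s)$. Both bounds are at least $\bar F(e^2s)$. Both have positive limits as $s\to\infty$, the first by the Dynkin--Lamperti theorem (Section 8.6 of \cite{BGT}).

(3) The number of rings in $(0,t]$ is less than the index of the first waiting time exceeding $t$, so its mean is at most $1/\bar F(t)$. If $p_k(t_0)$ denotes the probability in question, Fubini's theorem gives
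\[
\int_1^e p_k(t_0)\,\dd t_0\le \frac{e^{\gamma k-k-1}}{\bar F(e^{k+2})}=e^{-(\gamma+o(1))k}.
\]
Hence $\sum_ke^{\gamma k/2}p_k(t_0)<\infty$ for almost every $t_0$, and we fix one such value.
\end{proof}

Consider the nearest particles to the left and to the right of particle $i$ whose clocks are silent in step $k$, and let $W_{i,k}$ be the distance between them at time $t_k$. The difference of their labels has an exponential tail by Lemma \ref{Lem_clock}(2), and given $\omega$ the gaps are dominated by $\nu_{\rho_*}$. Therefore, for either process,
\begin{align}\label{W}
\P(W_{i,k}>x)\le Ce^{-cx},\qquad \sup_{t_k\le t\le t_{k+1}}|X_i(t)-X_i(t_k)|\le W_{i,k}.
\end{align}
The same bounds hold for the initial interval $(0,t_0]$.

Next, consider $m$ particles between two fixed walls at distance $D'\le D$. The state space is $\mathcal S=\{x\in\Z^m:0<x_1<\dots<x_m<D'\}$, so $|\mathcal S|\le2^D$. We equip it with the uniform law and write $\|\cdot\|$ for the norm of vectors and operators on $L^2(\mathcal S)$. Let $K_i$ and $H_i$ be the symmetric kernels that update particle $i$ in $X$ and in $\tX$, respectively. Kernels whose indices differ by at least $2$ commute. For an interval $I\subset\{1,\dots,m\}$, let $\Pi_I$ be the conditional expectation given $(x_j)_{j\notin I}$.

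\begin{lemma}\label{Lem_gap}
Let $P$ be a finite product of kernels from $\{K_i,H_i:i\in I\}$ in which every index $i\in I$ occurs. Then $\|P-\Pi_I\|\le e^{-1/(2D^3)}$.
\end{lemma}

\begin{proof}
By fixing the coordinates outside $I$, we may assume that $I=\{1,\dots,m\}$ and $|\mathcal S|>1$. Order $\mathcal S$ by the positions of the particles. Then $K_i$ and $H_i$ map increasing functions to increasing functions. As in \cite{FK}, write $A\preceq A'$ if $\langle Af,g\rangle\le\langle A'f,g\rangle$ for all increasing $f,g$. Among symmetric kernels that preserve increasing functions, this relation passes to products, as is seen by changing one factor at a time.

We have $K_i\preceq1$, because $\langle(1-K_i)f,g\rangle$ is a positive combination of products of increments of $f$ and $g$ in $x_i$. We have $H_i\preceq1$ by Chebyshev's association inequality in the variable $x_i$, and thus $H_i=H_iK_i\preceq K_i$. Consequently $PP^*\preceq1$ and $PP^*\preceq K_i$ for every $i$. Averaging gives
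\[
PP^*\preceq \bar K:=1+\frac1{2m}\sum_{i=1}^m(K_i-1).
\]
The sum generates the exclusion process on a path of $D'-1$ sites with rate $1/2$ per edge. Its spectral gap is that of a single walk \cite{CLR}, namely $1-\cos(\pi/(D'-1))\ge2/D^2$. Since $\bar K$ is positive semidefinite, every increasing $f$ with mean zero satisfies
\[
\|(PP^*)^jf\|^2=\langle(PP^*)^{2j}f,f\rangle\le\langle\bar K^{2j}f,f\rangle\le(1-D^{-3})^{2j}\|f\|^2,\qquad j\ge1.
\]
Such functions span the space of functions with mean zero. On this space the spectral radius of $PP^*$ is therefore at most $1-D^{-3}$.
\end{proof}

\begin{proposition}\label{Prop_local}
Let $D$ be sufficiently large, $1\le m<D$ and $k\ge D^9$. Let $i_1,i_2,\dots$ be the labels of the successive rings of clocks $1,\dots,m$ in step $k$, and put $\mathbf K=K_{i_1}K_{i_2}\cdots$ and $\mathbf H=H_{i_1}H_{i_2}\cdots$. With probability at least $1-e^{-D}$,
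\[
\sum_{y\in\mathcal S}|\mathbf K(x,y)-\mathbf H(x,y)|\le e^{-D}\qquad\text{for all $D'\le D$ and $x\in\mathcal S$.}
\]
\end{proposition}

\begin{proof}
Put $r=D^5$ and $M=(3rD)^D$, so that $\log M=O(D\log D)$. Let $I\subset\{1,\dots,m\}$ be an interval of labels and $J$ a subinterval of step $k$. Call $(I,J)$ \textit{isolated} if the neighbors of $I$ in $\{1,\dots,m\}\setminus I$ are silent on $J$. Call it a \textit{patch} if, in addition, $J$ can be cut into $r$ intervals in each of which all clocks of $I$ ring. A patch \textit{covers} the rings of the clocks of $I$ during $J$.

Consider a product that uses, at each ring, either the kernel $K_i$ or the kernel $H_i$. The factors covered by a patch commute with all other factors belonging to $J$, so they can be brought together. Their product is within $e^{-r/(2D^3)}=e^{-D^2/2}$ of $\Pi_I$, by Lemma \ref{Lem_gap} and the identity $P_1\cdots P_r-\Pi_I=\prod_j(P_j-\Pi_I)$. Turning all covered factors into heat-bath kernels thus changes the whole product by at most $2e^{-D^2/2}$ in norm. If at most $2M$ patches, possibly overlapping, cover all the rings, then treating them one after another gives
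\[
\sum_y|\mathbf K(x,y)-\mathbf H(x,y)|\le|\mathcal S|^{1/2}\|\mathbf K-\mathbf H\|\le 2^{D/2}\cdot4Me^{-D^2/2}\le e^{-D}.
\]
It remains to construct such a cover. We first cover all but $M$ rings by a deterministic argument, in such a way that the exceptional rings are stopping times.

Define a marking procedure on an isolated pair $(I,J)$ by induction on $|I|$. Moving forward through $J$, wait for rings of the labels of $I$ in cyclic order, and mark each awaited ring when it occurs. Stop after $r|I|$ such marks or at the end of $J$. During a waiting period $J'$ in which label $j$ is awaited, clock $j$ is silent. Hence $(I',J')$ is isolated for each of the at most two components $I'$ of $I\setminus\{j\}$, and we run the procedure on these pairs as well.

We claim that at most $(3rD)^{|I|}$ rings are marked, and that the unmarked rings of $I$ in $J$ are covered by at most $(3rD)^{|I|}$ patches. There are at most $rD$ waiting periods, so by induction the number of marks is at most $rD(1+2(3rD)^{|I|-1})\le(3rD)^{|I|}$. If all $r|I|$ awaited rings occur, then $(I,J)$ is itself a patch. If not, every unmarked ring lies in a waiting period, and by induction $2rD(3rD)^{|I|-1}$ patches suffice. This proves the claim.

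Apply the procedure to $\{1,\dots,m\}$ and step $k$. Whether a ring is marked depends only on the rings up to that time. Hence, for $1\le q\le M$, the time $S$ of the $q$th marked ring is a stopping time, with $S=\infty$ if there is none. On $\{S<\infty\}$, let $i$ be the label of this ring. For $0\le j\le rD$, put $S_j=S+e^{jD^2}$, and let $I_j$ be the largest interval in $\{1,\dots,m\}$ containing $i$ all of whose clocks ring in $[S,S_j]$. At time $S_j$ these clocks have age at most $e^{jD^2}$. By Lemma \ref{Lem_clock}(1), outside an event of probability $CrD^2e^{-\beta D^2}$, all clocks of $I_j$ ring in $(S_j,S_{j+1}]$ for every $j<rD$.

The intervals $I_j$ increase and take fewer than $D$ values, so $I_j=I_{j+r}$ for some $j$. By maximality, the neighbors of $I_j$ are silent on $[S,S_{j+r}]$. Thus $(I_j,[S,S_{j+r}])$ is a patch covering the marked ring, provided that $S_{j+r}\le t_{k+1}$. Since $S_{j+r}-S\le e^{D^8}\le e^{\gamma k}$, this holds unless one of the $m$ clocks rings in the interval of Lemma \ref{Lem_clock}(3). The cover therefore exists outside an event of probability
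\[
CMrD^2e^{-\beta D^2}+CDe^{-\gamma D^9/2}\le e^{-D}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_coupling}]
Condition on $\omega$. A \textit{block} of step $k$ is a maximal interval of labels whose clocks ring in that step, and its \textit{walls} are the two adjacent particles. Given the configuration at time $t_k$, the blocks evolve independently during the step. If $X(t_k)$ and $\tX(t_k)$ agree on a block and its walls, use a maximal coupling of their values on that block at time $t_{k+1}$. Otherwise use the independent coupling. Afterwards, sample the paths between the times $t_k$ from their conditional laws.

For $a\le k<a+n$, discard the following events. The first is that $W_{i,k}>D$ in the process $X$ for some $|i|\le N+nD$. The second is that the conclusion of Proposition \ref{Prop_local} fails for some interval of fewer than $D$ labels meeting this window. The third is that a maximal coupling of two laws at distance at most $e^{-D}$ fails in some block meeting the window. The total probability discarded is at most $Cn(N+nD)De^{-cD}$, and the powers of $D$ are absorbed by decreasing $c$.

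On the remaining event, $X_i(t_k)=\tX_i(t_k)$ for $|i|\le N+(a+n-k)D$. This follows by induction on $k$, because the block of a label $i$ in the window, together with its walls, involves only labels within distance $D$ of $i$.
\end{proof}

\section{Random walks driven by independent renewal clocks}\label{sec_walk}

Attach an independent fair sign to every ring, and let $(\HH_t)$ be the filtration generated by the clocks and the signs. Let $(Y^{x,s}(t))_{t\ge s}$ be the walk on the set of labels that starts from $x$ at time $s$ and, whenever the clock at its current location rings, moves by the attached sign. These walks keep their order and coalesce when they meet. Under $\P_\omega$, each is a martingale that is bounded on bounded time intervals, and the second moment of an increment equals the expected number of jumps.

The limiting walk is defined as follows. Given closed unbounded sets $(\Lambda_j)_{j\in\Z}$ in $[0,\infty)$ and an independent simple random walk $(\mathsf S_q)_{q\ge0}$ from $0$, put
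\begin{align}\label{recipe}
T_0=1,\qquad T_{q+1}=\inf\bigl(\Lambda_{\mathsf S_q}\cap(T_q,\infty)\bigr).
\end{align}
The \textit{walk built from} $(\Lambda_j)$ equals $\mathsf S_q$ on $[T_q,T_{q+1})$. For instance, $(Y^{0,s}(st))_{t\ge1}$ has the law of the walk built from $(s^{-1}R_j)$. Let $\mathcal R_j$ be the closed ranges of independent $\alpha$-stable subordinators started at $0$, and let $Z$ be the walk built from $(\mathcal R_j)$. Its law depends only on $\alpha$. We write $\mathcal N$ for a standard normal variable.

\begin{theorem}\label{Thm_walk}
The limit
\begin{align}\label{sigma}
\sigma_\alpha^2:=\lim_{n\to\infty}\frac{\E[Z(e^n)^2]}{n}
\end{align}
exists in $(0,\infty)$. If $0\le a_n\le b_n$ are integers with $b_n-a_n\to\infty$, then for every Lipschitz function $f$,
\[
\E_\omega\biggl[f\biggl(\frac{Y^{0,t_{a_n}}(t_{b_n})}{\sqrt{b_n-a_n}}\biggr)\biggr]\longrightarrow\E[f(\sigma_\alpha\mathcal N)]\qquad\text{in }L^1(\P).
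\]
\end{theorem}

The walk returns to clocks it has already used, so its increments $\Delta^a_k=Y^{0,t_a}(t_{k+1})-Y^{0,t_a}(t_k)$ are dependent. The next three lemmas show that coalescence erases this dependence. For $l\ge1$, let $\mathcal A(x,k,l)$ be the event that every clock $j$ with $|j-x|\le l$ rings in each of the intervals $(t_{k+(q-1)l},t_{k+ql}]$, $1\le q\le l$. Lemma \ref{Lem_clock}(1) gives
\begin{align}\label{Aevent}
\P\bigl(\mathcal A(x,k,l)^c\,\big|\,\HH_{t_k}\bigr)\le Cl^2e^{-\beta l}.
\end{align}

\begin{lemma}\label{Lem_walk}
\begin{enumerate}[(1)]
\item $\P(|\Delta_k^a|>x)\le Ce^{-cx}$ for all $k\ge a\ge0$. Consequently, $\E[|Y^{0,t_a}(t_{a+n})|^q]\le C_qn^{q/2}$ for all $q\ge1$.
\item On $\mathcal A(x,k,l)$, for all $s\le t_k$, $t\ge t_{k+l^2}$ and $y\in\Z$,
\[
\P_\omega\bigl(Y^{x,s}(t)\ne Y^{y,s}(t)\bigr)\le C|x-y|/\sqrt l.
\]
The same bound holds for walks that start from $x$ and $y$ at time $t$ and read the rings backward down to time $s$.
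\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\ge1$ be an integer and $\pi_k(x)=\P(|\Delta^a_k|>x)$. If $|\Delta_k^a|>x$, then $x$ consecutive clocks, beginning with the one at $Y^{0,t_a}(t_k)$, ring in step $k$. Hence $\pi_a(x)\le2(1-p)^x$. If $k>a$ and $|\Delta^a_{k-1}|\le2x$, these clocks lie within distance $3x$ of $Y^{0,t_a}(t_{k-1})$. The clocks are independent given $\HH_{t_{k-1}}$, so Lemma \ref{Lem_clock}(2) yields
\[
\pi_k(x)\le\pi_{k-1}(2x)+7x(1-p)^x.
\]
By iteration, $\pi_k(x)\le\sum_{j\ge0}7\cdot2^jx(1-p)^{2^jx}\le Ce^{-cx}$. The moment bound follows from Burkholder's inequality.

(2) While the walk from $x$ stays within distance $l$ of $x$, it jumps in each of the $l$ intervals. In any case it therefore makes at least $l$ jumps. Before they meet, the two walks jump at different times and use different signs. Their difference, observed at these times, is a simple random walk, which avoids $0$ for $l$ steps with probability at most $C|x-y|/\sqrt l$. The direction of time plays no role in this argument.
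\end{proof}

\begin{lemma}\label{Lem_limit}
Let $s_n\to\infty$, and for each $j\in\Z$ let $d_j^{(n)}\to d_j$ in $[0,1/2]$.
\begin{enumerate}[(1)]
\item For the walk built from $(d_j+\mathcal R_j)$, the times $T_q$ increase strictly to $\infty$, and a given time is almost surely not a jump time. The walks built from $\bigl(d_j^{(n)}+s_n^{-1}(\{0\}\cup R_j)\bigr)$ can be realized with the same $(\mathsf S_q)$ so that, for each $q$, their $q$th jump times converge to $T_q$ almost surely.
\item For $d\in[0,1/2]$, the law of $(d+\mathcal R_0)\cap[1,\infty)$ is at least $1-d$ times the law of $\mathcal R_0\cap[1,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\Lambda_j=d_j+\mathcal R_j$. A given $t\ge1$ is almost surely in none of these sets. By independence, the countably many endpoints in $[1,\infty)$ of the complementary intervals of one set avoid all the other sets. Inductively, $T_q\notin\Lambda_{\mathsf S_q}$, and $T_{q+1}>T_q$ is such an endpoint for $\Lambda_{\mathsf S_q}$. For every $T$, some $\Lambda_j$ avoids $[1,T]$, and $\mathsf S$ visits $j$. Hence $T_q\to\infty$.

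The rescaled partial sums of the waiting times converge to an $\alpha$-stable subordinator in the Skorokhod topology. By Skorokhod's representation theorem, we may therefore assume that the $j$th approximating set converges to $\Lambda_j$ almost surely in the sense of Kuratowski, for every $j$. The map $(\Lambda,s)\mapsto\inf(\Lambda\cap(s,\infty))$ is continuous at pairs with $s\notin\Lambda$. The assertion follows from \eqref{recipe} by induction.

(2) By the first passage law of a stable subordinator (Section 8.6 of \cite{BGT}), the first point of $d+\mathcal R_0$ after $1$ has density
\[
f_d(y)=\frac{\sin\pi\alpha}{\pi}\,\frac{(1-d)^\alpha}{(y-d)(y-1)^\alpha}\ge(1-d)f_0(y),\qquad y>1.
\]
From this point on, the set is a translate of an independent copy of $\mathcal R_0$.
\end{proof}

\begin{lemma}\label{Lem_forget}
For every bounded $f:\Z\to\R$ there is a number $\lambda(f)$ such that
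\[
\lim_{g\to\infty}\ \sup_{0\le a\le j\le k-g}\E\Bigl[\bigl|\E[f(\Delta_k^a)\mid\HH_{t_j}]-\lambda(f)\bigr|\Bigr]=0.
\]
\end{lemma}

\begin{proof}
We may assume $0\le f\le1$. Fix an integer $l\ge2$ and put
\[
L=l^2,\qquad M=\lceil\sqrt l\,\rceil,\qquad\delta=L^{-2},\qquad\lambda_l=\E\bigl[f\bigl(Z(e^{L+1})-Z(e^L)\bigr)\bigr].
\]
For $k\ge a+L+M$, let $b=k-L$ and $z=Y^{0,t_a}(t_{b-M})$. Start a second walk $Y'=Y^{z,t_b}$ from $z$ at the later time $t_b$, and let $\Delta'$ be its increment over step $k$. By Lemma \ref{Lem_walk}(1), the expected distance between the two walks at time $t_b$ is at most $C\sqrt M$. Applying Lemma \ref{Lem_walk}(2) given $\omega$ and the signs up to $t_b$, and then \eqref{Aevent}, we obtain
\begin{align}\label{f1}
\P(\Delta^a_k\ne\Delta')\le C\sqrt{M/l}+Cl^2e^{-\beta l}.
\end{align}

For $|j|\le L$, let $d_jt_b$ be the first ring of clock $z+j$ after $t_{b-M}$. By Lemma \ref{Lem_clock}(1),
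\begin{align}\label{f2}
\P\Bigl(\max_{|j|\le L}d_j>\delta\Bigr)\le CL(\delta e^M)^{-\beta}.
\end{align}
Let $\HH'$ be generated by $\HH_{t_{b-M}}$ and these delays. Given $\HH'$, the rings of these clocks after $t_{b-M}$, divided by $t_b$, are distributed as the independent sets $d_j+t_b^{-1}(\{0\}\cup R_j)$. Let $\mathcal B$ be the event that $|Y'-z|\le L$ on $[t_b,t_{k+1}]$. The variable $f(\Delta')\one_{\mathcal B}$ involves no other clocks, so $\E[f(\Delta')\one_{\mathcal B}\mid\HH']=\varphi_b(d)$ for a deterministic function $\varphi_b$ of $d=(d_j)_{|j|\le L}$. Lemma \ref{Lem_limit}(1), applied along convergent sequences of delays, and Lemma \ref{Lem_limit}(2) give
\[
\liminf_{b\to\infty}\inf_{d\in[0,\delta]^{2L+1}}\varphi_b(d)\ge(1-\delta)^{2L+1}\Bigl(\lambda_l-\P\Bigl(\sup_{t\le e^{L+1}}|Z(t)|>L\Bigr)\Bigr)\ge\lambda_l-\frac CL.
\]
For the last step, Doob's inequality and Lemma \ref{Lem_walk}(1) bound the corresponding probability for $Y^{0,t_b}$ by $C(L+1)/L^2$, and this bound passes to $Z$ by Lemma \ref{Lem_limit}(1).

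The same argument applies to $1-f$. Hence $|\E[f(\Delta')\mid\HH']-\lambda_l|\le C/L$ when $b$ is large and all $d_j\le\delta$. Together with \eqref{f1} and \eqref{f2}, this shows that
\[
\limsup_{k\to\infty}\ \sup_{a\le k-L-M}\E\Bigl[\bigl|\E[f(\Delta_k^a)\mid\HH_{t_{k-L-M}}]-\lambda_l\bigr|\Bigr]\le\varepsilon_l,
\]
where $\varepsilon_l\to0$ as $l\to\infty$. Comparing with $\E[f(\Delta^0_k)]$ gives $|\lambda_l-\lambda_{l'}|\le\varepsilon_l+\varepsilon_{l'}$, so $\lambda(f)=\lim_l\lambda_l$ exists. Conditioning on a smaller $\sigma$-field contracts the $L^1$ norm, and the lemma follows.
\end{proof}

We use the martingale central limit theorem in the following form (Theorem 3.2 and Corollary 3.1 of \cite{HH}). Suppose that the row sums of the fourth moments of a martingale difference array tend to $0$. Suppose also that the row sums of either the squares or the conditional variances converge in probability to a constant $s^2$. Then the row sums of the array converge in law to $s\mathcal N$.

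\begin{proof}[Proof of Theorem \ref{Thm_walk}]
Let $f$ be bounded. Since $\Delta_j^a$ is $\HH_{t_{j+1}}$-measurable, expanding the square and using Lemma \ref{Lem_forget} shows that $n^{-1}\sum_{k=a}^{a+n-1}f(\Delta^a_k)\to\lambda(f)$ in $L^2$, uniformly in $a$. Take $f(x)=x^2\wedge L$ and let $L\to\infty$. By the tail bound in Lemma \ref{Lem_walk}(1), there is a finite $\sigma^2$ such that
\begin{align}\label{LLN}
\lim_{n\to\infty}\sup_{a\ge0}\E\biggl[\biggl|\frac1n\sum_{k=a}^{a+n-1}(\Delta^a_k)^2-\sigma^2\biggr|\biggr]=0.
\end{align}
The increments are orthogonal, so $n^{-1}\E[Y^{0,t_a}(t_{a+n})^2]\to\sigma^2$ uniformly in $a$. For fixed $n$, Lemmas \ref{Lem_walk}(1) and \ref{Lem_limit}(1) give $\E[Y^{0,t_a}(t_{a+n})^2]\to\E[Z(e^n)^2]$ as $a\to\infty$. Thus the limit \eqref{sigma} exists and equals $\sigma^2$. By Lemma \ref{Lem_clock}(1), there is an integer $g$ such that the walk jumps during any $g$ consecutive steps with probability at least $1/2$. Hence $\sigma^2\ge1/(2g)$.

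Put $m_n=b_n-a_n$. By \eqref{LLN} and Lemma \ref{Lem_walk}(1), every subsequence has a further subsequence along which, for almost every $\omega$,
\[
\E_\omega\biggl[\biggl|\frac1{m_n}\sum_{k=a_n}^{b_n-1}(\Delta_k^{a_n})^2-\sigma^2\biggr|\biggr]\to0,\qquad\frac1{m_n^2}\sum_{k=a_n}^{b_n-1}\E_\omega[(\Delta_k^{a_n})^4]\to0.
\]
Along it, the martingale central limit theorem applies under $\P_\omega$, and the bounded second moments allow Lipschitz test functions. This proves the asserted convergence in probability. It holds in $L^1$ because the sequence is bounded in $L^2$.
\end{proof}

\section{Motion of the particles in logarithmic time}\label{sec_main}

Let $B$ be a fractional Brownian motion with Hurst index $1/4$, that is, a continuous centered Gaussian process with $B(0)=0$ and $\E[(B(u)-B(v))^2]=|u-v|^{1/2}$. We say that $X$ starts \textit{in equilibrium at density $\rho$} if $X_0(0)=0$ and the other sites are occupied with probability $\rho$, independently of each other and of $\omega$. The gaps then have law $\nu_\rho$. With $\sigma_\alpha$ as in \eqref{sigma}, put
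\[
\kappa=\sqrt{\frac2\pi}\,\frac{1-\rho}{\rho^2}\,\sigma_\alpha.
\]
Our two main results are as follows.

\begin{theorem}\label{Thm_tagged}
Let $\tau$ have a continuous distribution whose tail is regularly varying with index $-\alpha$, where $\alpha\in(0,1)$, and let $X$ start in equilibrium at density $\rho\in(0,1)$. For any $T>0$ and any sequence $s_n\ge1$, the processes
\[
\mathcal X_n(u)=n^{-1/4}\bigl(X_0(s_ne^{nu})-X_0(s_n)\bigr),\qquad0\le u\le T,
\]
converge in law to $\sqrt\kappa\,B$ in the Skorokhod space, together with all moments of their finite-dimensional distributions. The convergence also holds given the clocks: $\E_\omega[\Psi(\mathcal X_n)]\to\E[\Psi(\sqrt\kappa B)]$ in probability for every bounded Lipschitz function $\Psi$ on that space. In particular, \eqref{main} holds, and
\begin{align}\label{aging}
\E\bigl[(X_0(t)-X_0(s))^2\bigr]\sim\kappa\sqrt{\log(t/s)}\qquad\text{as $t/s\to\infty$, uniformly in $s\ge1$.}
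\end{align}
\end{theorem}

\begin{theorem}\label{Thm_hydro}
Let $\tau$ be as in Theorem \ref{Thm_tagged}, and let $\rho_0:\R\to[\rho_*,1]$ be continuous. In the $n$th system, let $X_0(0)=0$ and let the sites $x\ne0$ be occupied independently with probabilities $\rho_0(x/\sqrt n)$. Let $h_0$ be the inverse of $x\mapsto\int_0^x\rho_0$, and put $h(u,y)=\E[h_0(y+\sigma_\alpha\sqrt u\,\mathcal N)]$. Then for all $u>0$, $y\in\R$ and $\varphi\in C_c(\R)$,
\[
\frac{X_{\lfloor y\sqrt n\rfloor}(e^{nu})}{\sqrt n}\to h(u,y),\qquad
\frac1{\sqrt n}\sum_i\varphi\Bigl(\frac{X_i(e^{nu})}{\sqrt n}\Bigr)\to\int\varphi(x)\varrho(u,x)\,\dd x
\]
in probability. Here $\varrho$ is defined by $\varrho(u,h(u,y))=1/\partial_yh(u,y)$, and it solves \eqref{PDE} with initial value $\rho_0$.
\end{theorem}

Both proofs rest on the linear structure of the heat-bath process. Let $A_i$ be the kernel on $\Z$ that sends $i$ to $i\pm1$ with equal probabilities and fixes all other points. Suppose that the rings in $(s,t]$, between two clocks that are silent on this interval, have labels $i_1,\dots,i_q$ in chronological order. There the walk $Y$ has transition kernel $A_{i_1}\cdots A_{i_q}$, and the backward walk has kernel
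\[
Q_{t,s}=A_{i_q}\cdots A_{i_1}.
\]
For a ring at time $\theta$ with label $i=i(\theta)$, define, in the process $\tX$,
\[
\xi_\theta=\tX_i(\theta)-\tfrac12\bigl(\tX_{i-1}(\theta)+\tX_{i+1}(\theta)\bigr),\qquad\zeta_\theta=\eta_{i-1}(\theta)+\eta_i(\theta).
\]
The ring does not change $\zeta_\theta$. Given $\omega$ and the past before $\theta$, the variable $\xi_\theta$ has mean $0$ and variance $v(\zeta_\theta)$, where $v(z)=z(z+2)/12$. Finally, put $V_i(s,t)=\E_\omega[|Y^{i,s}(t)-i|]$.

\begin{lemma}\label{Lem_linear}
Let $s<t$, $i\in\Z$ and $\Phi_x=\sum_{j>x}Q_{t,s}(i,j)-\one_{x<i}$. Sums over $\theta$ run over the rings in $(s,t]$.
\begin{enumerate}[(1)]
\item For every $x\in\Z$, $\sum_jQ_{t,s}(i,j)|j-x|=\E_\omega[|Y^{x,s}(t)-i|]$.
\item We have $\sum_x\Phi_x=0$ and
\begin{align}
\tX_i(t)&=\sum_jQ_{t,s}(i,j)\tX_j(s)+\sum_\theta Q_{t,\theta}(i,i(\theta))\,\xi_\theta\label{rep1}\\
&=\tX_i(s)+\sum_x\Phi_x\eta_x(s)+\sum_\theta Q_{t,\theta}(i,i(\theta))\,\xi_\theta,\label{rep2}\\
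V_i(s,t)&=\sum_x\Phi_x^2+\frac12\sum_\theta Q_{t,\theta}(i,i(\theta))^2.\label{energy}
\end{align}
\item Suppose that $\eta(s)$ has law $\nu_\rho$ under $\P_\omega$. Then, for $q\ge2$,
\[
\E_\omega\bigl[(\tX_i(t)-\tX_i(s))^2\bigr]=\chi V_i(s,t),\qquad\E_\omega\bigl[|\tX_i(t)-\tX_i(s)|^q\bigr]\le C_qV_i(s,t)^{q/2}.
\]
Moreover, on $\mathcal A(y,k,l)$, if $s\le t_k$ and $t\ge t_{k+l^2}$, then $0\le\Cov_\omega(\eta_x(s),\eta_y(t))\le C/\sqrt l$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
All sums have finitely many nonzero terms.

(1) Let $G(x,y)=|x-y|$. The matrix $(A_iG)(x,y)=G(x,y)+\one_{x=y=i}$ is symmetric, so $A_iG=GA_i^{\mathsf T}$. Hence $Q_{t,s}G=G(A_{i_1}\cdots A_{i_q})^{\mathsf T}$, which is the assertion.

(2) At a ring of clock $j$ we have $\tX(\theta)=A_j\tX(\theta-)+\xi_\theta\one_{\{j\}}$, and iteration gives \eqref{rep1}. Next, $\sum_x\Phi_x=\sum_jQ_{t,s}(i,j)(j-i)=0$. The identity $\tX_j-\tX_i=\sum_x(\one_{x<j}-\one_{x<i})(\eta_x+1)$ now gives \eqref{rep2}.

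To prove \eqref{energy}, follow $\Gamma_x=\sum_{j>x}Q_{t,s'}(i,j)$ as $s'$ decreases from $t$ to $s$. When $s'$ passes a ring $\theta$ of clock $j$, the numbers $\Gamma_{j-1}$ and $\Gamma_j$, which differ by $Q_{t,\theta}(i,j)$, are both replaced by their average. Thus $\sum_x\Gamma_x(1-\Gamma_x)$, which starts from $0$, increases by $\frac12Q_{t,\theta}(i,j)^2$. At $s'=s$ we have $\Phi_x^2+\Gamma_x(1-\Gamma_x)=|\Phi_x|$. Finally, $\sum_x|\Phi_x|=\sum_jQ_{t,s}(i,j)|j-i|=V_i(s,t)$ by (1).

(3) In \eqref{rep2} we may replace $\eta_x(s)$ by $\eta_x(s)-\mu$. The increment is then a sum of martingale differences under $\P_\omega$, with the gaps revealed first and the rings afterwards in chronological order. By invariance of $\nu_\rho$, each $\xi_\theta$ has the law of $(\eta_0-\eta_1)/2$, with variance $\chi/2$. The first formula follows from \eqref{energy}, and the second from \eqref{energy} and the inequalities of Burkholder and Minkowski.

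Let $\widehat Y^y\le\widehat Y^{y+1}$ be the positions at time $s$ of the coalescing backward walks started from $y$ and $y+1$ at time $t$. By \eqref{rep1},
\[
\E_\omega[\eta_y(t)+1\mid\eta(s)]=\sum_x\P_\omega(\widehat Y^y\le x<\widehat Y^{y+1})\,(\eta_x(s)+1).
\]
The covariance therefore equals $\chi\,\P_\omega(\widehat Y^y\le x<\widehat Y^{y+1})$, and Lemma \ref{Lem_walk}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_tagged}]
Put $D=\lceil\log^2n\rceil$. Let $a$ be the least integer with $a\ge D^9$ and $t_a\ge s_n$, and let $b=a+\lceil Tn\rceil$. Couple $X$ with $\tX$ from $t_a$ to $t_b$ by Theorem \ref{Thm_coupling}, and define
\[
\widetilde{\mathcal X}_n(u)=n^{-1/4}\bigl(\tX_0(t_{a+\lfloor nu\rfloor})-\tX_0(t_a)\bigr).
\]
The times $s_ne^{nu}$ and $t_{a+\lfloor nu\rfloor}$ are $O(D^9)$ steps apart. By \eqref{W}, the maximum of $W_{0,k}$ over the $O(n)$ relevant steps has $L^q$ norm $O(\log n)$, and their sum has $L^q$ norm $O(n)$. The probability that the coupling fails decays faster than any power of $n$. Therefore
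\[
\E\Bigl[\sup_{u\le T}|\mathcal X_n(u)-\widetilde{\mathcal X}_n(u)|^q\Bigr]\to0\qquad\text{for all }q\ge1,
\]
and it suffices to treat $\widetilde{\mathcal X}_n$. Under $\P_\omega$, the gaps of $\tX$ have law $\nu_\rho$ at all times.

By Lemmas \ref{Lem_linear}(3) and \ref{Lem_walk}(1), for $a\le j<k$ and $q\ge2$,
\begin{align}\label{moments}
\E\bigl[|\tX_0(t_k)-\tX_0(t_j)|^q\bigr]\le C_q\E\bigl[V_0(t_j,t_k)^{q/2}\bigr]\le C_q(k-j)^{q/4}.
\end{align}
With $q=8$, Kolmogorov's criterion shows that $(\widetilde{\mathcal X}_n)$ is tight, with continuous limit points. Hence $\widetilde{\mathcal X}_n$ is uniformly close, with high probability, to its interpolation on a fine fixed grid. The bound \eqref{moments} also gives uniform integrability of all powers. It thus remains to prove that the finite-dimensional distributions under $\P_\omega$ converge in probability.

Fix $u_1,\dots,u_m\in[0,T]$ and $c_1,\dots,c_m\in\R$, and put $k_l=a+\lfloor nu_l\rfloor$. By \eqref{rep2},
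\begin{align}\label{Sigma}
\Sigma_n:=n^{1/4}\sum_lc_l\widetilde{\mathcal X}_n(u_l)=\sum_x\phi_x(\eta_x(t_a)-\mu)+\sum_{t_a<\theta\le t_b}\psi_\theta\xi_\theta,
\end{align}
where $\psi_\theta=\sum_lc_l\one_{\theta\le t_{k_l}}Q_{t_{k_l},\theta}(0,i(\theta))$. The coefficients $\phi_x$ and $\psi_\theta$ depend only on $\omega$ and are bounded by $\sum_l|c_l|$. For $u_l\le u_{l'}$, Theorem \ref{Thm_walk} gives $n^{-1/2}\chi V_0(t_{k_l},t_{k_{l'}})\to\kappa(u_{l'}-u_l)^{1/2}$ in probability. By Lemma \ref{Lem_linear}(3) and polarization,
\begin{align}\label{variance}
\frac{\E_\omega[\Sigma_n^2]}{\sqrt n}=\frac\chi{\sqrt n}\Bigl(\sum_x\phi_x^2+\frac12\sum_\theta\psi_\theta^2\Bigr)\longrightarrow\kappa\,\E\Bigl[\Bigl(\sum_lc_lB(u_l)\Bigr)^2\Bigr]
\end{align}
in probability.

Let $\mathcal E_n$ be the event that, for all $|x|\le n^2$ and $a\le k\le b$, the event $\mathcal A(x,k,D)$ occurs and one of the clocks $x,\dots,x+D-1$ is silent in step $k$. By \eqref{Aevent} and Lemma \ref{Lem_clock}(2), $\P(\mathcal E_n)\to1$. Passing to a subsequence of an arbitrary subsequence, we may fix $\omega$ such that \eqref{variance} holds and $\mathcal E_n$ occurs for all large $n$. The fourth moments of the terms in \eqref{Sigma} then sum to $O(\sqrt n)=o(n)$. Since $\E_\omega[v(\zeta_\theta)]=\chi/2$, the martingale central limit theorem applies to $n^{-1/4}\Sigma_n$ once we show that
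\begin{align}\label{QV}
\frac1{\sqrt n}\sum_\theta\psi_\theta^2\bigl(v(\zeta_\theta)-\E_\omega[v(\zeta_\theta)]\bigr)\to0\qquad\text{in $\P_\omega$-probability.}
\end{align}

All $\zeta_\theta$ have the same law, and $\sum_\theta\psi_\theta^2=O(\sqrt n)$. It therefore suffices to prove \eqref{QV} with $v$ replaced by $v_L=v\wedge L$ for each fixed $L$. This function is Lipschitz, say with constant $C_L$. We claim that, for rings $\theta<\theta'$,
\begin{align}\label{Newman}
\bigl|\Cov_\omega\bigl(v_L(\zeta_\theta),v_L(\zeta_{\theta'})\bigr)\bigr|\le C_L^2\,\Cov_\omega(\zeta_\theta,\zeta_{\theta'}).
\end{align}
The argument is that of \cite{Newman}. By monotonicity of the gap process and Harris' inequality for the product measure $\nu_\rho$, increasing functions of $\eta(\theta)$ and of $\eta(\theta')$ have nonnegative covariance. Apply this to $C_L\zeta_\theta\pm v_L(\zeta_\theta)$ and $C_L\zeta_{\theta'}\pm v_L(\zeta_{\theta'})$. Adding the two inequalities with equal signs, and then the two with opposite signs, gives \eqref{Newman}.

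On $\mathcal E_n$, a backward walk started from $0$ at time $t_{k_l}$ moves by at most $D$ during each step down to time $t_a$. This has two consequences. First, $\psi_\theta=0$ unless $|i(\theta)|\le D(b-a)<n^2$. Second, the sum of $\psi_\theta^2$ over the rings of one step is at most $CD^2$. Indeed, the sum of $Q_{t_{k_l},\theta}(0,i(\theta))$ over these rings is the expected number of jumps of the backward walk in that step, which is the second moment of its increment.

If at least $D^2$ full steps separate two rings with nonzero coefficients, the right side of \eqref{Newman} is $O(D^{-1/2})$ by Lemma \ref{Lem_linear}(3). For all other pairs we bound the covariance by $L^2$. With a constant depending on $L$, we obtain
\[
\mathrm{Var}_\omega\Bigl(\sum_\theta\psi_\theta^2v_L(\zeta_\theta)\Bigr)\le CD^{-1/2}\Bigl(\sum_\theta\psi_\theta^2\Bigr)^2+CD^4\sum_\theta\psi_\theta^2=o(n).
\]
This proves \eqref{QV}, and hence the convergence of $\mathcal X_n$ and of its moments.

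In particular, $\E[\mathcal X_n(1)^2]\to\kappa$ for every sequence $s_n\ge1$. By \eqref{W}, the variables $X_0(1)$ and $X_0(t)-X_0(se^{\lfloor\log(t/s)\rfloor})$ are bounded in $L^2$. This yields \eqref{aging} and \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_hydro}]
Revealing the gaps successively from the origin shows that the initial configurations are admissible. Put $D=\lceil\log^2n\rceil$, $a=D^9$, $b=\lfloor nu\rfloor$ and $i=\lfloor y\sqrt n\rfloor$. By Theorem \ref{Thm_coupling} and \eqref{W}, we may replace $X_i(e^{nu})$ by $\tX_i(t_b)$. Apply \eqref{rep1} with $s=t_a$ and $t=t_b$. Domination gives $\E_\omega[\xi_\theta^2]\le C$. By \eqref{energy}, the second sum in \eqref{rep1} then has second moment at most $C\E[V_i(t_a,t_b)]\le C\sqrt n$, so it is negligible.

Let $\mathfrak m_n$ be the law of $j/\sqrt n$ under $Q_{t_b,t_a}(i,\cdot)$. By Lemma \ref{Lem_linear}(1), translation invariance and Theorem \ref{Thm_walk},
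\[
\int|z-x|\,\mathfrak m_n(\dd z)\to\E\bigl[|y+\sigma_\alpha\sqrt u\,\mathcal N-x|\bigr]
\]
in probability for every $x\in\R$. These functions of $x$ are convex and $1$-Lipschitz, and their derivatives determine the distribution functions. Hence $\mathfrak m_n$ converges in probability to the law of $y+\sigma_\alpha\sqrt u\,\mathcal N$, weakly and together with its first absolute moment.

By the law of large numbers and \eqref{W}, $n^{-1/2}X_{\lfloor z\sqrt n\rfloor}(t_a)\to h_0(z)$ in probability. The convergence is locally uniform in $z$ by monotonicity. Also $\E_\omega[|X_j(t_a)-X_0(t_a)|]\le|j|/\rho_*$, so the contribution of $|j|>L\sqrt n$ to the first sum in \eqref{rep1}, divided by $\sqrt n$, vanishes in probability as $n\to\infty$ and then $L\to\infty$. This sum divided by $\sqrt n$ therefore tends to $h(u,y)$, which proves the first assertion.

By monotonicity this convergence is locally uniform in $y$. Since $1\le\partial_yh\le1/\rho_*$, the sum in the second assertion converges to $\int\varphi(h(u,y))\,\dd y=\int\varphi(x)\varrho(u,x)\,\dd x$. Finally, let $g(u,\cdot)$ be the inverse of $h(u,\cdot)$, so that $\varrho=\partial_xg$. From $\partial_uh=\frac12\sigma_\alpha^2\partial_y^2h$ and $\partial_y^2h=-\varrho^{-3}\partial_x\varrho$ we get $\partial_ug=-\varrho\,\partial_uh=\frac12\sigma_\alpha^2\varrho^{-2}\partial_x\varrho$. Differentiation in $x$ gives \eqref{PDE}.
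\end{proof}

\begin{remark}
(1) The density enters \eqref{main} through $(1-\rho)/\rho^2$, whereas it enters \eqref{Arratia} through $(1-\rho)/\rho$. Thus \eqref{main} cannot be obtained from the Markovian formula by a change of time that is independent of the density. The reason is that an active particle explores the whole space between its neighbors, so an effective step has length of order $1/\rho$.

(2) For one free particle, the clock remains random in the scaling limit, the limit is not Gaussian, and its density solves an equation with memory. None of this persists in the single file. By Theorems \ref{Thm_tagged} and \ref{Thm_hydro}, the clocks affect the limit only through the logarithmic time scale and the number $\sigma_\alpha$. In particular, the slowly varying factor of $\bar F$ has no effect.

(3) The constant $\sigma_\alpha^2$ is the mean number of jumps of $Z$ per unit of logarithmic time. This gives a precise meaning to the effective number of steps in \cite{Sanders}. Unlike the process in \cite{Lomholt}, the walk $Z$ returns to clocks it has used before, and we do not know a closed formula for $\sigma_\alpha$.
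\end{remark}

\end{document}
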